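\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\BA}{\mathbb A}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}

\title{Non-free projective modules over modular rings of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a field, $G$ a finite subgroup of $\GL_n(k)$ and $A$ the ring of
invariants $k[X_1,\dots,X_n]^G$. Serre's problem for rings of invariants asks
whether every finitely generated projective $A$-module is free.

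We shall show that the answer is negative over every field of characteristic
$p>0$, already for the cyclic group generated by a unipotent Jordan block of
size three. In this case $K_0(A)$ is not finitely generated, and $A$ has
infinitely many projective modules of rank two, no two of them stably
isomorphic. Over an algebraically closed field no smaller $n$ is possible.

We shall also answer the question for all representations of a group of odd
prime order $p$: the projective $A$-modules are all free only when $A$ is a
polynomial ring. Finally, every finite group of order divisible by $p$ (by $4$,
if $p=2$) has a faithful representation for which $K_0(A)$ is not finitely
generated.

The starting point is that these rings of invariants include deformations of
the rings $u^mv=F(z,t)$ with which Bhatwadekar, Gupta and Lokhande answered a
question of Miyanishi.

\smallskip
\noindent
{\small {\bf Keywords.} Modular Invariants, Projective Module, Grothendieck
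Group, Localization Sequence, Logarithmic Form.}
\end{abstract}

\section{Introduction}\label{intro}

Let $k$ be a field and $G$ a finite group acting linearly on a polynomial ring
$B=k[X_1,\dots,X_n]$. We write $B^G$ for the {\bf ring of invariants}. The
action is called {\bf modular} if the characteristic of $k$ divides the order
of $G$. A {\bf transvection} is a unipotent linear map whose fixed space is a
hyperplane. All projective modules in this paper are finitely generated.

By the Quillen-Suslin theorem, projective $B$-modules are free. The ring $B^G$
is a graded normal domain over which $B$ is finite, and one may hope that it
keeps this property. The following question goes back to the work of
D.~F.~Anderson (\cite{A}) and M.-C.~Kang (\cite{K}); see also \cite{L}.

\smallskip
\noindent
{\bf Question.} {\it Is every projective module over $k[X_1,\dots,X_n]^G$ free?
Is it at least stably free?}
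\smallskip

Projective modules of rank one over $B^G$ are always free (\cite{K}). Together
with \cite{A}, this gives an affirmative answer when $n\le 2$ and $k$ is
algebraically closed. For diagonal actions the answer is affirmative by
J.~Gubeladze's theorem on monoid rings (\cite{G}). M.~Lorenz has described the
kernel of $K_0(B^G)\to K_0(B)$ by non-abelian cohomology (\cite{L}). In
characteristic zero, $K_0$ of a graded algebra is computed in \cite{CHWW}, and
$K_0(B^G)=\BZ$ when the quotient has an isolated singularity (\cite{PS}). We know
of no earlier example, in any characteristic, of a finite linear group for which
the answer is negative.

For the additive group in characteristic zero, the corresponding question of
M.~Miyanishi was answered negatively by S.~M.~Bhatwadekar, N.~Gupta and
S.~A.~Lokhande (\cite{BGL}). They realised the ring $u^mv=F(z,t)$, for a singular
polynomial curve $F=0$, as a ring of invariants. They then pushed line bundles
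forward from the divisor $u=0$, and used the localization sequence to show that
the resulting classes in $K_0$ do not vanish. We shall carry this idea over to
finite groups. Our first result is the following (Theorem \ref{t1}).

\medskip
\noindent
{\bf Theorem I.} {\it Let $k$ be any field of characteristic $p>0$, let
$G\subset\GL_3(k)$ be generated by a unipotent Jordan block of size three, and let
$A=k[X_1,X_2,X_3]^G$. Then $K_0(A)$ is not finitely generated. There are
infinitely many projective $A$-modules of rank two, none stably free and no two
stably isomorphic.}
\medskip

The ring in Theorem I is defined by an equation $x^my=F(z,t)+xF_1(x,z,t)$, where
$F=0$ is a cuspidal curve. The proof in \cite{BGL} requires $F_1=0$, and this is
not a technicality: the Russell-Koras cubic has an equation of the same shape and
has $K_0=\BZ$ (\cite[Section 4]{BGL}). We shall therefore degenerate $A$ to the
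ring with $F_1=0$. A relation among the classes in question produces a
logarithmic $2$-form near the special fibre (Proposition \ref{crit}), and a vector
field which exists only in characteristic $p$ shows that there is no such form.
The use of differential forms on a blow-up to detect $K_0$ of a cone goes back to
S.~Bloch and V.~Srinivas (cf. \cite{Sr}).

The method also applies to rings of invariants which are not hypersurfaces. For
groups of odd prime order it gives a complete answer (Theorem \ref{t2}).

\medskip
\noindent
{\bf Theorem II.} {\it Let $k$ be a field of characteristic $p>2$, let
$G\subset\GL_n(k)$ have order $p$, and let $A=k[X_1,\dots,X_n]^G$. Then the
following statements are equivalent:
\begin{enumerate}
\item[\rm(a)] Every projective $A$-module is free.
\item[\rm(b)] $K_0(A)$ is finitely generated.
\item[\rm(c)] $G$ is generated by a transvection.
\item[\rm(d)] $A$ is a polynomial ring over $k$.
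\end{enumerate}}

Our last result shows that the failure occurs for nearly every modular group
(Theorem \ref{t3}).

\medskip
\noindent
{\bf Theorem III.} {\it Let $k$ be a field of characteristic $p>0$ and $G$ a finite
group whose order is divisible by $p$, and by $4$ if $p=2$. Then $G$ has a faithful
representation $V$ over $k$ such that $K_0(k[V]^G)$ is not finitely generated. If
$p$ is odd, one may take for $V$ the sum of the regular representation and the
trivial one.}
\medskip

We do not decide the case where $p=2$ and $|G|\equiv2\pmod 4$, and we prove
nothing about non-modular actions.

The paper is arranged as follows. Section \ref{prelim} collects the results from
$K$-theory which we use. In Section \ref{s1} we prove the general criterion, apply
it to hypersurfaces (Proposition \ref{hyp}) and deduce Theorem I. In Section
\ref{s2} we treat Jordan blocks of arbitrary size and prove Theorem II. Section
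\ref{s3} contains the proof of Theorem III and an explicit example.

\section{Preliminaries}\label{prelim}

From now on $k$ is a field of characteristic $p>0$, and differential forms are
taken over $k$. A {\it positively graded} ring will mean an affine $k$-domain
$A=k\oplus A_1\oplus A_2\oplus\cdots$. The grading defines a scaling map
$\BA^1\times\Spec A\to\Spec A$, $(T,s)\mapsto T\cdot s$, which sends
$\{0\}\times\Spec A$ to the vertex.

A sequence $\xi_0,\xi_1,\dots$ in an Abelian group will be called
{\it $p$-independent} if in every relation $\sum n_j\xi_j=0$ all the integers $n_j$
are divisible by $p$. Such elements are non-zero and distinct. The subgroup they
generate maps onto an infinite-dimensional $\BF_p$-vector space, so the group is
not finitely generated.

We shall say that a ring $A$ has {\it property} (N) if there are projective
$A$-modules $P_0,P_1,\dots$ of rank two such that the classes $2[A]-[P_j]$ are
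$p$-independent in $K_0(A)$. Property (N) implies all the conclusions of Theorem I.

\begin{rem}\label{retract}
{\em If a representation $W$ of $G$ is a direct summand of $V$, then $k[W]^G$ is a
retract of $k[V]^G$. Hence $K_0(k[W]^G)$ is a direct summand of $K_0(k[V]^G)$, and
property (N) passes from the first ring to the second.}
\end{rem}

We use the localization theorems of Thomason and Trobaugh (\cite[Theorem 7.4]{TT})
and of Quillen (\cite[Section 7]{Q}).

\begin{thm}\label{loc}
Let $S$ be a quasi-projective $k$-scheme and $\Gamma$ a closed subset. There is an
exact sequence, compatible with pull-back,
$$
K_1(S)\to K_1(S\setminus\Gamma)\stackrel{\partial}{\to}
K_0(S\text{\rm\ on }\Gamma)\to K_0(S).
$$
If $S$ is smooth, the sequence is compatible with push-forward from smooth closed
subschemes, $\partial(g)=[\cO_S/g\cO_S]$ for a nonzerodivisor $g$ invertible off
$\Gamma$, and $K_1(S\times\BA^1)=K_1(S)$.
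\end{thm}

For a smooth divisor $i:\Delta\to W$ in a smooth $k$-scheme $W$, with local
equation $x$, we have the residue sequence
\begin{equation}\label{res}
0\to\Omega^2_W\to\Omega^2_W(\log\Delta)\to i_*\Omega^1_\Delta\to0,
\end{equation}
in which the residue of $\phi\wedge dx/x$ is $\phi|_\Delta$.

\begin{lem}\label{dlog}
Let $u$ be a unit on $\Delta$. Suppose that $i_*(u)\in K_1(W)$ is the pull-back of
a class on an affine $k$-scheme. Then $du/u$ is the residue of a global section of
$\Omega^2_W(\log\Delta)$.
\end{lem}
\begin{proof}
Consider the descent spectral sequence $H^a_{\rm Zar}(W,\cK_b)\Rightarrow
K_{b-a}(W)$. The edge map $K_1(W)\to\cO(W)^*$ is naturally split. Its kernel maps
to $H^1(W,\cK_2)$, since no non-zero differential ends in that group. Composing with
$d\log:\cK_2\to\Omega^2_W$, we get a homomorphism
$$
c:K_1(W)\to H^1(W,\Omega^2_W),
$$
natural in the smooth scheme $W$.

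Let $j$ be the inclusion of $W\setminus\Delta$. The Gersten resolution
(\cite[Section 7.5]{Q}) gives an exact sequence
$0\to\cK_2\to j_*\cK_2\to i_*\cO_\Delta^*\to0$. It also identifies the image of
$i_*(u)$ in $H^1(W,\cK_2)$, up to sign, with the coboundary of $u$. Locally $u$ is
the tame symbol of $\{\tilde u,x\}$, where $\tilde u$ is a unit lifting $u$, and
$d\log\{\tilde u,x\}=d\tilde u/\tilde u\wedge dx/x$. Hence $c(i_*(u))$ is, up to
sign, the coboundary of $du/u$ in (\ref{res}).

A class in $K_1$ of an affine scheme is represented by an invertible matrix. So
$i_*(u)$ is pulled back along a morphism $W\to\GL_N$. As $\GL_N$ is smooth and
affine, $H^1(\GL_N,\Omega^2)=0$. Therefore $c(i_*(u))=0$, and the result follows.
\end{proof}

The next lemma is Serre's construction (\cite{Se}).

\begin{lem}\label{serre}
Let $I$ be an ideal of a Noetherian ring $A$ which is a local complete intersection
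of height two, with $I/I^2$ free over $A/I$. Then there is an exact sequence
$0\to A\to P\to I\to0$ with $P$ projective of rank two. In particular
$2[A]-[P]=[A/I]$ in $K_0(A)$.
\end{lem}

To identify rings of invariants we use the same elementary criterion as
\cite[Section 2]{BGL}.

\begin{lem}\label{easy}
Let $G$ act on a $k$-domain $B$, let $A'=k[X,Y,Z_1,\dots,Z_s]/(X^mY-\Phi)$ with
$\Phi\in k[X,Z_1,\dots,Z_s]$ not divisible by $X$, and let $\varphi:A'\to B^G$ be a
$k$-algebra homomorphism. Put $x=\varphi(X)$. Suppose that $\varphi$ induces an
isomorphism $k[X^{\pm1},Z_1,\dots,Z_s]\to B^G[1/x]$ and an injection
$A'/XA'\to B/xB$. Then $\varphi$ is an isomorphism.
\end{lem}
\begin{proof}
Since $X$ is a nonzerodivisor in $A'$, the map $\varphi$ is injective. For
$b\in B^G$, write $x^lb=\varphi(a)$ with $l\ge0$ minimal. If $l>0$, then
$a\in XA'$ by the second hypothesis, which contradicts minimality.
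\end{proof}

Finally, let $NK_0(R)=K_0(R[T])/K_0(R)$. The following facts are needed only in
Section \ref{s3}.

\begin{thm}\label{nk}
Let $R$ be a reduced affine $k$-algebra.
\begin{enumerate}
\item[\rm(i)] If $NK_0(R)$ is finitely generated, then it is zero {\rm(}Farrell's
theorem; see {\rm\cite{LPW})}.
\item[\rm(ii)] If $NK_0(R)=0$ and $R\to R'$ is \'etale, then $NK_0(R')=0$
{\rm(\cite{vdK})}.
\item[\rm(iii)] If $\Spec R$ is covered by affine open sets on which $NK_0$
vanishes, then $NK_0(R)=0$ {\rm(\cite{V})}.
\item[\rm(iv)] If $R$ is positively graded and $NK_0(R)=0$, then $K_0(R)=\BZ$.
\end{enumerate}
\end{thm}

For (iv), pull a class back along the scaling map and compare its values at $T=0$
and $T=1$.

\section{Theorem I}\label{s1}

We first set up the criterion. Let $A$ be positively graded and $S=\Spec A$.
Suppose that the following data are given.

\begin{enumerate}
\item[(D1)] A smooth $\Gm$-stable open set $S^\circ\subset S$ not containing the
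vertex, and a homogeneous element $x\in A$ whose zero scheme $\Delta^\circ$ in
$S^\circ$ is a smooth divisor.
\item[(D2)] Homogeneous functions $f_0,f_1,\ldots\in\cO(\Delta^\circ)$ of positive
degrees $d_j$, such that each subscheme $\Gamma_j=\{1+f_j=0\}$ of $\Delta^\circ$ is
closed in $S$.
\item[(D3)] A smooth variety $M$ with a function $E$, a smooth divisor
$i:\Delta\to M$ and a morphism $\pi:M\to S$. We require that
$\pi^{-1}(S^\circ)=\{E\ne0\}$, that this open set be flat over $S^\circ$ and meet
$\Delta$ in $\pi^{-1}(\Delta^\circ)$, and that each $\pi^*f_j$ extend to a function
$\tilde f_j\in E\,\cO(\Delta)$.
\end{enumerate}

Each $\Gamma_j$ is a local complete intersection of codimension two in $S$. It is
affine, so its conormal bundle, an extension of two trivial line bundles, is trivial.
By Lemma \ref{serre}, $A$ has property (N) as soon as the classes
$[\cO_{\Gamma_j}]\in K_0(A)$ are $p$-independent.

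\begin{prop}\label{crit}
Suppose that $\sum n_j[\cO_{\Gamma_j}]=0$ in $K_0(A)$, and put
$u=\prod(1+\tilde f_j)^{n_j}$. Then there is an open set $W\subset M$ containing
$\{E=0\}$ such that $u$ is a unit on $\Delta\cap W$ and $du/u$ is the residue of a
section of $\Omega^2_M(\log\Delta)$ over $W$.
\end{prop}
\begin{proof}
Let $\Gamma$ be the union of the finitely many $\Gamma_j$ with $n_j\neq0$. By
Theorem \ref{loc} there is $\beta\in K_1(S\setminus\Gamma)$ with
$\partial\beta=\sum n_j[\cO_{\Gamma_j}]$.

Define $\Pi:M\times\BA^1\to S$ by $\Pi(m,T)=T\cdot\pi(m)$. The inverse image of
$S^\circ$ is $\{ET\ne0\}$, and it is flat over $S^\circ$. The function
$1+T^{d_j}\tilde f_j$ on $\Delta\times\BA^1$ equals $1$ where $ET=0$. Hence its zero
scheme is exactly $\Gamma_j'=\Pi^{-1}(\Gamma_j)$. Put $\Gamma'=\Pi^{-1}(\Gamma)$ and
$u_T=\prod(1+T^{d_j}\tilde f_j)^{n_j}$. The classes $\Pi^*\beta$ and $i_*(u_T)$ in
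$K_1((M\times\BA^1)\setminus\Gamma')$ have the same boundary, namely
$\sum n_j[\cO_{\Gamma'_j}]$. So their difference is the restriction of a class
$$
\gamma\in K_1(M\times\BA^1)=K_1(M).
$$

We compute $\gamma$ on $M\times\{0\}$, which does not meet $\Gamma'$. There $u_T=1$
and $\Pi$ is constant. Hence $\gamma$ comes from $K_1(k)$. Restricting now to $T=1$,
we find that $i_*(u)=\pi^*(\beta-\gamma)$ on $M\setminus\pi^{-1}(\Gamma)$.

The closed sets $\Gamma$ and $S\setminus S^\circ$ of the affine scheme $S$ are
disjoint. So there is an affine open set $U$ which contains the second and misses the
first. Then $W=\pi^{-1}(U)$ contains $\{E=0\}$, and on $W$ the class $i_*(u)$ is
pulled back from $U$. Lemma \ref{dlog} gives the result.
\end{proof}

We now apply this to deformations of the rings of \cite{BGL}.

\begin{prop}\label{hyp}
Let
$$
A=k[X,Y,Z_1,\dots,Z_s]/\bigl(X^mY-F(Z_1,\dots,Z_s)-XF_1(X,Z_1,\dots,Z_s)\bigr)
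$$
be positively graded, with the variables homogeneous, and let $p$ divide $m\geq1$.
Put $C=k[Z_1,\dots,Z_s]/(F)$. Suppose that the variables are also given non-negative
integral weights, with $Y$ of weight zero and $X,Z_1$ of positive weight, and that:
\begin{enumerate}
\item[\rm(i)] $X^mY-F$ is homogeneous of some weight $h$, and every monomial of
$XF_1$ has weight at least $h+2$;
\item[\rm(ii)] $C$ is a domain in which $Z_1\ne0$, and $C[1/Z_1]$ is smooth over $k$;
\item[\rm(iii)] there is $f\in C[1/Z_1]\setminus C$, homogeneous of positive degree
and of weight one, some power of which lies in $Z_1C$.
\end{enumerate}
Then $A$ has property {\rm(N)}.
\end{prop}
\begin{proof}
Let $S^\circ$ be the complement of $\{X=Z_1=0\}$ in $S=\Spec A$, and let $x=X$. The
ring $A[1/X]$ is a localized polynomial ring, and
$\Delta^\circ=\Spec C[1/Z_1][Y]$ is a smooth Cartier divisor in $S^\circ$. So (D1)
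holds. Put $f_j=fY^j$. By (iii), $f_j^N=Z_1c_j$ for some $N\geq1$ and $c_j\in C[Y]$.
Thus $\Gamma_j$ lies in $\{X=0,\ Z_1c_j=(-1)^N\}$, which is closed in $S$ and
contained in $S^\circ$. This gives (D2).

Multiply each variable by $E$ raised to its weight, and divide the equation by $E^h$.
By (i) we obtain a ring
$$
R=k[E,X,Y,Z_1,\dots,Z_s]/(H),\qquad H=X^mY-F-E^2XF_2,
$$
with $F_2\in k[E,X,Z_1,\dots,Z_s]$, and a homomorphism $A\to R$ which induces
$A[E^{\pm1}]\cong R[1/E]$. Let $M$ be the complement of $\{X=Z_1=0\}$ in $\Spec R$,
and $\pi:M\to S$ the induced morphism. As before, $M$ is smooth, with smooth divisor
$\Delta=\{X=0\}=\Spec C[1/Z_1][Y,E]$. Since $X$ and $Z_1$ have positive weight,
$\pi^{-1}(S^\circ)=\{E\ne0\}$. Since $f$ has weight one, $\tilde f_j=EfY^j$. So (D3)
holds.

Put $R_0=R/ER$ and $M_0=\{E=0\}\subset M$. We have $R_0/XR_0=C[Y]$, so $X,Z_1$ is a
regular sequence in $R_0$ and $\cO(M_0)=R_0$. Both $\partial H/\partial E$ and
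$\partial H/\partial X$ are divisible by $E$; for the second we use that $p$ divides
$m$. Hence the partial derivatives induce derivations
$\partial_E,\partial_X:R\to R_0$.

Now suppose that $\sum n_j[\cO_{\Gamma_j}]=0$. Let $\eta$ be the logarithmic form with
residue $du/u$ given by Proposition \ref{crit}, where $u=\prod(1+EfY^j)^{n_j}$.
Locally $\eta=\phi\wedge dX/X+\eta'$, with $\phi$ and $\eta'$ regular and
$\phi|_\Delta=du/u$. Therefore
$$
g=X\cdot\eta(\partial_E,\partial_X)=\phi(\partial_E)+X\cdot\eta'(\partial_E,\partial_X)
$$
is a regular function on all of $M_0$, i.e., $g\in R_0$. Its restriction to
$\Delta\cap M_0$ is
$$
\left.\frac1u\frac{\partial u}{\partial E}\right|_{E=0}=\sum n_jfY^j .
$$
So this element lies in $R_0/XR_0=C[Y]$. As $f\notin C$, every $n_j$ is divisible by
$p$.
\end{proof}

We now prove Theorem I. The presentations of the rings of invariants used here and in
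Lemma \ref{two} are of a standard kind (cf. \cite{CW}), and we include their
verification. We shall use the following fact. If $\BF_q$ acts on a polynomial ring
$R[t]$ by $t\mapsto t+ax$, with $x$ a unit in the $\BF_q$-algebra $R$, then the ring
of invariants is $R[t^q-x^{q-1}t]$.

\begin{thm}\label{t1}
Let $\sigma\in\GL_3(k)$ be a unipotent Jordan block of size three and
$G=\langle\sigma\rangle$. Then $A=k[X_1,X_2,X_3]^G$ has property {\rm(N)}.
\end{thm}
\begin{proof}
Put $B=k[X_1,X_2,X_3]$ and $x=X_1$.

\smallskip
\noindent
{\it Case $p>2$.} After a linear change of variables, $\sigma$ fixes $X_1$ and sends
$X_2$ to $X_2+X_1$ and $X_3$ to $X_3+X_2+\frac12X_1$. It has order $p$. The elements
$$
z=X_2^2-2X_1X_3,\qquad t=X_2^p-X_1^{p-1}X_2,\qquad
y=\prod_{a=0}^{p-1}\sigma^a(2X_3)
$$
are invariant. Choosing a square root $\delta$ of $z$, we have
$$
x^py=\prod_{a\in\BF_p}\bigl((X_2+ax)^2-z\bigr)
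=\bigl(t-(\delta^p-x^{p-1}\delta)\bigr)\bigl(t+(\delta^p-x^{p-1}\delta)\bigr),
$$
that is,
\begin{equation}\label{eqodd}
x^py=t^2-z^p+2x^{p-1}z^{(p+1)/2}-x^{2p-2}z .
\end{equation}
Since $B[1/x]=k[x^{\pm1},z,X_2]$, we get $A[1/x]=k[x^{\pm1},z,t]$. Modulo $x$ we have
$z=X_2^2$ and $t=X_2^p$, while $y$ is transcendental over $k[X_2]$. By Lemma
\ref{easy}, $A$ is the hypersurface ring (\ref{eqodd}).

Give $x,z,t,y$ the weights $2,2,p,0$. The first three terms of (\ref{eqodd}) have
weight $2p$. The other two have weights $3p-1$ and $4p-2$, both at least $2p+2$. Here
$C=k[X_2^2,X_2^p]$ and $C[1/z]=k[X_2^{\pm1}]$. So Proposition \ref{hyp} applies with
$Z_1=z$ and $f=X_2$.

\smallskip
\noindent
{\it Case $p=2$.} Let $\sigma$ fix $X_1$ and send $X_2$ to $X_2+X_1$ and $X_3$ to
$X_3+X_2$. It has order $4$, and $\sigma^2$ fixes $X_1,X_2$ and sends $X_3$ to
$X_3+X_1$. Put
$$
\xi=X_3^2+xX_3,\qquad z=X_2^2+xX_2,\qquad t=x\xi+zX_2,\qquad y=\xi^2+z\xi .
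$$
Then $z$ is invariant and $\sigma(\xi)=\xi+z$. So $t$ and $y$ are invariant, and
\begin{equation}\label{eqeven}
x^2y=t^2+z^3+xzt .
\end{equation}
The invariants of $\sigma^2$ in $B[1/x]$ are
$k[x^{\pm1},X_2,\xi]=k[x^{\pm1},X_2,t]$. Hence $A[1/x]=k[x^{\pm1},z,t]$. Modulo $x$ we
have $z=X_2^2$ and $t=X_2^3$, while $y$ is transcendental over $k[X_2]$. By Lemma
\ref{easy}, $A$ is the hypersurface ring (\ref{eqeven}).

Give $x,z,t,y$ the weights $3,2,3,0$. Then $xzt$ has weight $8$ and the other terms
have weight $6$. Again Proposition \ref{hyp} applies with $Z_1=z$ and $f=X_2$.
\end{proof}

\section{Theorem II}\label{s2}

By Remark \ref{retract}, two kinds of representation have to be treated: two Jordan
blocks of size two, and one block of size at least three. The first gives another
hypersurface. We allow the group $\BF_q$, since the case $q=4$ is needed in Section
\ref{s3}.

\begin{lem}\label{two}
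Let $q\ge3$ be a power of $p$ with $\BF_q\subseteq k$. Let $a\in G=(\BF_q,+)$ act on
$B=k[X_1,X_2,X_3,X_4]$ by fixing $X_1,X_2$ and sending $X_3$ to $X_3+aX_1$ and $X_4$ to
$X_4+aX_2$. Then $B^G$ has property {\rm(N)}.
\end{lem}
\begin{proof}
Consider the invariants $x=X_1$, $z=X_2$ and
$$
t=xX_4-zX_3,\qquad w=X_3^q-x^{q-1}X_3,\qquad y=X_4^q-z^{q-1}X_4 .
$$
They satisfy
\begin{equation}\label{eqtwo}
x^qy=t^q+z^qw-x^{q-1}z^{q-1}t .
\end{equation}
Since $B[1/x]=k[x^{\pm1},z,t,X_3]$, we have $B^G[1/x]=k[x^{\pm1},z,t,w]$. The polynomial
$t^q+z^qw$ is irreducible, and reduction modulo $x$ identifies
$C=k[z,t,w]/(t^q+z^qw)$ with $k[X_2,X_2X_3,X_3^q]$. The image of $y$ is transcendental
over this ring. By Lemma \ref{easy}, $B^G$ is the hypersurface ring (\ref{eqtwo}).

Give $x,z,t$ weight one and $y,w$ weight zero. The last term of (\ref{eqtwo}) has weight
$2q-1\ge q+2$, and the others have weight $q$. The ring $C[1/z]=k[X_2^{\pm1},X_3]$ is
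smooth. The element $f=t^2/z=X_2X_3^2$ has weight one, and $f^q=z^qw^2$. The part of $C$
of weight one is spanned over $k[X_3^q]$ by $X_2$ and $X_2X_3$, so $f\notin C$ because
$q\ge3$. Proposition \ref{hyp} applies with $Z_1=z$.
\end{proof}

For a single large block we have no equations at our disposal. Instead we degenerate
the group itself to the infinitesimal group scheme $\alpha_p$.

\begin{prop}\label{long}
Let $3\le n\le p$ and let $G\subset\GL_n(k)$ be generated by a unipotent Jordan block of
size $n$. Then $A=k[X_1,\dots,X_n]^G$ has property {\rm(N)}.
\end{prop}
\begin{proof}
Let $V=\Spec k[X_1,\dots,X_n]$ and $D=\sum_{i=2}^nX_{i-1}\,\partial/\partial X_i$. Since
$n\le p$, the formula
$$
\theta_t(X_i)=\sum_{l=0}^{i-1}\frac{t^l}{l!}X_{i-l}
$$
defines a linear action of $\Ga$ on $V$, with vector field $D$. We may assume that
$G=\{\theta_a\mid a\in\BF_p\}$. The zero locus of $D$ is $\{X_1=\dots=X_{n-1}=0\}$. Let
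$V^\circ$ be its complement. No $\theta_t$ with $t\neq0$ fixes a geometric point of
$V^\circ$.

\smallskip
\noindent
{\it Step 1: the data.} Put $S^\circ=V^\circ/G$ and $x=X_1$. As $G$ acts freely on
$V^\circ$, (D1) holds. The function $X_2$ is invariant on the hyperplane $X_1=0$. Let
$N=\prod_{a\in\BF_p}\theta_a(X_n)\in A$ and $f_j=X_2N^j\in\cO(\Delta^\circ)$. The closed
set $\{X_1=0,\ 1+X_2N^j=0\}$ of $V$ lies in $V^\circ$, because $n\geq3$. Its image under
the finite map $V\to S$ is $\Gamma_j$. So (D2) holds.

Let $\cG$ be the finite flat subgroup scheme $\{t^p=E^{p-1}t\}$ of $\Ga$ over $k[E]$. Its
fibre over $e\ne0$ is $\BF_pe$, and its fibre over $0$ is $\alpha_p$. It acts through
$\theta$ on $M'=V^\circ\times\Spec k[E]$. The action is free: for $E\ne0$ this was noted
above, and for $E=0$ it holds because $D$ has no zero on $V^\circ$. Therefore the quotient
$\rho:M'\to M=M'/\cG$ exists and is a $\cG$-torsor (\cite[Expos\'e V, 4.1]{SGA3}).
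Smoothness descends along $\rho$, so $M$ and its divisor $\Delta=\{X_1=0\}$ are smooth.

Let $\lambda$ be the substitution $X_i\mapsto E^{n-i}X_i$. Then
$\lambda\theta_a=\theta_{aE}\lambda$. Hence $\lambda(A)$ consists of $\cG$-invariants, and
$\lambda$ defines a morphism $\pi:M\to S$. It maps $\{E=0\}$ to the complement of
$S^\circ$, and identifies $\{E\ne0\}$ with $S^\circ\times\Gm$. Put $r=n-2$, so that
$$
1\le r\le p-2 .
$$
Then $\tilde f_j=E^rX_2\lambda(N)^j$, where $X_2$ is $\cG$-invariant on $\{X_1=0\}$ and so
is a function on $\Delta$. Thus (D3) holds. Note that $\lambda(N)\equiv X_n^p$ modulo $E$.

Modulo $E^{p-1}$, the group scheme $\cG$ contains the subscheme $\{t^2=0\}$. Consequently
\begin{equation}\label{horizontal}
D(\rho^*g)\equiv0\pmod{E^{p-1}}\quad\text{for every local section $g$ of $\cO_M$.}
\end{equation}

\noindent
{\it Step 2: independence.} Suppose that $\sum n_j[\cO_{\Gamma_j}]=0$, and let $\eta$ be the
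logarithmic form given by Proposition \ref{crit}. The function
$$
\tilde u=\prod\bigl(1+E^rX_2\lambda(N)^j\bigr)^{n_j}
$$
is a unit near $\{E=0\}$ in $M'$, and restricts to $\rho^*u$ on $\{X_1=0\}$. Hence
$$
\omega=\frac{d\tilde u}{\tilde u}\wedge\frac{dX_1}{X_1}-\rho^*\eta
$$
has no residue, and is a regular $2$-form near $\{E=0\}$ in $M'$.

We contract with $D$ and work modulo $E^{r+1}\Omega^1_{M'}(\log X_1)$. As $DX_1=0$ and
$r+1\le p-1$, the contraction of $\rho^*\eta$ vanishes by (\ref{horizontal}). Further,
$$
\frac{D\tilde u}{\tilde u}\equiv E^rX_1h\pmod{E^{r+1}},\qquad
\text{where }h=\sum n_jX_n^{pj}.
$$
Let $\omega_i$ be the coefficient of $dX_i\wedge dX_1$ in $\omega$. Comparing the
coefficients of $dX_1/X_1$ and cancelling the nonzerodivisor $X_1$, we obtain
$$
\sum_{i=2}^nX_{i-1}\omega_i\equiv E^rh\pmod{E^{r+1}} .
$$
Modulo $E^{r+1}$, each $\omega_i$ is a polynomial in $E$ whose coefficients are regular
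functions on $V^\circ$. These functions are polynomials, since $V\setminus V^\circ$ has
codimension $n-1\ge2$. We may therefore set $X_1=\dots=X_{n-1}=0$, and we find $h=0$. So
every $n_j$ is divisible by $p$.
\end{proof}

We now prove Theorem II.

\begin{thm}\label{t2}
Let $p>2$, let $G\subset\GL_n(k)$ have order $p$, and let $A=k[X_1,\dots,X_n]^G$. If $G$ is
generated by a transvection, then $A$ is a polynomial ring and all projective $A$-modules are
free. Otherwise $A$ has property {\rm(N)}. In particular, the statements {\rm(a)--(d)} of
Theorem II are equivalent.
\end{thm}
\begin{proof}
A transvection can be written as $X_2\mapsto X_2+X_1$, the other variables being fixed. Then
$A=k[X_1,X_2^p-X_1^{p-1}X_2,X_3,\dots,X_n]$, and the Quillen-Suslin theorem applies.

Otherwise the Jordan form of a generator has either two blocks of size two, or a block of size
between $3$ and $p$. The result follows from Remark \ref{retract}, together with Lemma
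\ref{two} for $q=p$ in the first case and Proposition \ref{long} in the second.
\end{proof}

\section{Theorem III}\label{s3}

We pass from a small subgroup to the whole group by looking at a point whose stabilizer is that
subgroup. Let $k_s$ denote a separable closure of $k$.

\begin{lem}\label{slice}
Let $V$ be a representation of a finite group $G$ over $k$, and let $H$ be the stabilizer of a
vector $v\in V$. Suppose that the $H$-module $V\otimes_kk_s$ has a direct summand $W$ with
$K_0(k_s[W]^H)\ne\BZ$. Then $K_0(k[V\oplus k]^G)$ is not finitely generated, where $G$ acts
trivially on the summand $k$.
\end{lem}
\begin{proof}
We have $k[V\oplus k]^G=k[V]^G[T]$. Suppose that $K_0$ of this ring is finitely generated. Then
$NK_0(k[V]^G)=0$ by Theorem \ref{nk}(i). By Theorem \ref{nk}(ii) and passage to the limit, the
same holds over $k_s$. So we may assume that $k=k_s$; in particular $k$ is infinite.

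Since $H$ is the stabilizer of $v$, the map $V/H\to V/G$ is \'etale at the image of $v$
(\cite[Expos\'e V, 2.2]{SGA1}). By Theorem \ref{nk}(ii), this point has an affine open
neighbourhood on which $NK_0$ vanishes. Translation by $-v$ commutes with $H$, so the vertex of
$V/H$ also has such a neighbourhood $U$.

For any point $s$ of $V/H$, the condition $T\cdot s\in U$ is open in $T$ and holds for $T=0$. So
it holds for some $T\in k^*$. Thus the translates of $U$ under $k^*$ cover $V/H$. By Theorem
\ref{nk}(iii) and (iv), $K_0(k[V]^H)=\BZ$. By Remark \ref{retract}, $K_0(k[W]^H)=\BZ$, which is
a contradiction.
\end{proof}

We now prove Theorem III.

\begin{thm}\label{t3}
Let $G$ be a finite group and $kG$ its regular representation.
\begin{enumerate}
\item[\rm(i)] If $p$ is odd and divides $|G|$, then $K_0(k[kG\oplus k]^G)$ is not finitely
generated.
\item[\rm(ii)] If $p=2$ and $4$ divides $|G|$, then there is a representation $V'$ such that
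$K_0(k[V'\oplus kG\oplus k]^G)$ is not finitely generated.
\end{enumerate}
\end{thm}
\begin{proof}
For a subgroup $H$ of $G$, the vector $v=\sum_{h\in H}h$ of $kG$ has stabilizer $H$.

(i) Take $H$ of order $p$. The $H$-module $k_sG$ has the direct summand $W=k_sH$, which is a
Jordan block of size $p\ge3$. Apply Proposition \ref{long} and Lemma \ref{slice}.

(ii) Take $H$ of order $4$. If $H$ is cyclic, let $W_0$ be the Jordan block of size three over
$\BF_2$. Otherwise $H\cong(\BF_4,+)$, and we let $W_0$ be the representation over $\BF_4$ of
Lemma \ref{two}, regarded as a representation over $\BF_2$. In either case $W_0\otimes_{\BF_2}k_s$
has a direct summand $W$ such that $k_s[W]^H$ has property (N), by Theorem \ref{t1} or Lemma
\ref{two}.

Let $V'$ be the representation of $G$ induced from $W_0\otimes_{\BF_2}k$. As an $H$-module it has
$W_0\otimes_{\BF_2}k$ as a direct summand. Apply Lemma \ref{slice} to $V'\oplus kG$ and the vector
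$(0,v)$.
\end{proof}

\begin{rem}
{\em (a) For odd $p$, the Question has a negative answer even for permutation groups. By
Proposition \ref{long}, the cyclic permutation of $p$ variables is an example. In characteristic
three this is the alternating group on three letters.

(b) By Remark \ref{retract}, the conclusion of Theorem \ref{t3} persists when any further
representation is added.

(c) For the group of order two, Proposition \ref{long} is empty, and the weight condition in Lemma
\ref{two} fails because $2q-1<q+2$ for $q=2$. This is the source of the exception in Theorem III.}
\end{rem}

We end by writing down a non-free module.

\begin{ex}
{\em Let $p=2$, and let $\BZ/4$ act on $k[X_1,X_2,X_3]$ by the Jordan block. By the proof of Theorem
\ref{t1}, the ring of invariants is
$$
A=k[x,y,z,t]/(x^2y+t^2+z^3+xzt).
$$
The curve $\Gamma_0$ is the image of the line $X_1=0$, $X_2=1$, and its ideal is $I=(x,z+1,t+1)$. It
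is an affine line in the smooth locus of $\Spec A$, with trivial normal bundle. Since $[A/I]\ne0$ in
$K_0(A)$, the ideal $I$ cannot be generated by two elements, and the projective module $P$ in the
extension $0\to A\to P\to I\to0$ of Lemma \ref{serre} is not stably free. For odd $p$, the same holds
for the ideal $(x,z-1,t+1)$ of the ring (\ref{eqodd}).}
\end{ex}

\end{document}
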